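\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\begin{frontmatter}
\title{A short proof of almost global existence and radiative decay for a bubble in an inviscid compressible liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A spherical gas bubble in an unbounded, isentropic, inviscid liquid is described by a free-boundary problem for the compressible Euler equations. Zou proved that perturbations of equilibrium of size $\epsilon$ exist for a time $\exp(\kappa_0/\epsilon)$, and that the radius follows a damped linear oscillator up to a decaying quadratic error. His proof couples energy estimates and a Keel--Smith--Sogge estimate with a characteristic analysis that loses a derivative.

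We give a short, self-contained proof. If the Riemann invariants are multiplied by the radius and the velocity potential is added to them, they satisfy transport equations whose sources are quadratic, contain no derivatives, and are integrable along characteristics. One contraction argument then constructs the solution on the whole time interval, and one weighted supremum gives the decay. The proof also removes two hypotheses from the existence statement and a logarithm from the error estimate.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Equations of the bubble and the liquid}
Let a homogeneous polytropic bubble of radius $R(t)$ be surrounded by a liquid in radial motion, with density $\rho$, velocity $u$ and pressure $p=\frac{Ca}{2}\rho^\gamma$. In the dimensionless form of \cite{SW,Zou}, the equations are
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+r^{-2}\partial_r(r^2\rho u)=0,\quad \rho\partial_tu+\rho u\partial_ru+\partial_rp=0,&r>R(t),\\
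\dot R=u,\quad p=\left(\frac{Ca}{2}+\frac{2}{We}\right)R^{-3\gamma_0}-\frac{2}{We}R^{-1},&r=R(t),
\end{cases}
\end{equation}
where $Ca,We>0$ and $\gamma,\gamma_0>1$. The equilibrium is $u=0$, $\rho=R=1$. Put
$$q=\rho^{-1}-1,\qquad c_0^2=\tfrac12Ca\,\gamma,\qquad c=c_0\rho^{\frac{\gamma+1}{2}},\qquad \mu=\frac{4}{Ca\,We}.$$
The pressure balance at $r=R$ then reads
$$q=f(R):=\left[(1+\mu)R^{-3\gamma_0}-\mu R^{-1}\right]^{-1/\gamma}-1.$$
On the interval $(0,\overline R)$ where the bracket is positive, $f$ is smooth and increasing, with $f(1)=0$ and $k:=f'(1)>0$.

In the mass coordinate $x=\int_{R(t)}^r\rho\,r'^2dr'$, the system (\ref{euler}) becomes
\begin{equation}\label{lag}
\begin{cases}
\partial_tq=\partial_x(r^2u),\quad \partial_tu=c^2r^2\partial_xq,&x>0,\\
\dot R=u,\quad q=f(R),&x=0,\\
r^3=R^3+3\int_0^x(1+q)\,dx',\quad\partial_tr=u,&x\ge0.
\end{cases}
\end{equation}
For $C^1$ solutions the two forms are equivalent. Solutions and data are always understood to have $q>-1$ and $0<R<\overline R$. We prescribe $(u,q,R)|_{t=0}=(u_{in},q_{in},R_{in})$, subject to the compatibility conditions
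\begin{equation}\label{cc}
q_{in}(0)=f(R_{in}),\qquad \partial_x(r_{in}^2u_{in})(0)=f'(R_{in})u_{in}(0).
\end{equation}

\subsection{Observation from the linearized problem}
Let $\varphi=-\int_r^\infty u\,dr'$ be the velocity potential, and set $\psi=r\varphi$ and $\xi=(1+3x)^{1/3}$. In the linear approximation $\psi$ solves the one-dimensional wave equation on $\xi>1$, and its boundary value is a damped oscillator driven by the incoming wave.

Following \cite{Zou}, we attach such an oscillator to a nonlinear solution. In the variables $(x,t)$, define the backward pressure wave
$$w_B=\partial_t\psi+cr^2\partial_x\psi.$$
Let $\xi_0(t)$ be the value of $\xi$ at time $0$ on the backward characteristic $dx/dt=-cr^2$ that reaches the bubble at time $t$. Let $\chi$ solve
\begin{equation}\label{chi}
\ddot\chi+c_0k\dot\chi+c_0^2k\chi=c_0k\,w_B(\xi_0(t),0),\qquad(\chi,\dot\chi)(0)=(\psi,\partial_t\psi)|_{x=t=0},
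\end{equation}
and put $\mathcal R=\dot\chi$. If $k\ne4$, the roots $\Lambda_1,\Lambda_2$ of $\Lambda^2+c_0k\Lambda+c_0^2k$ are distinct, and
$$\begin{aligned}
\mathcal R(t)={}&\frac{\Lambda_1e^{\Lambda_1t}(\dot\chi-\Lambda_2\chi)(0)-\Lambda_2e^{\Lambda_2t}(\dot\chi-\Lambda_1\chi)(0)}{\Lambda_1-\Lambda_2}\\
&+c_0k\int_0^t\frac{\Lambda_1e^{\Lambda_1(t-\tau)}-\Lambda_2e^{\Lambda_2(t-\tau)}}{\Lambda_1-\Lambda_2}\,w_B(\xi_0(\tau),0)\,d\tau,
\end{aligned}$$
which is the definition of $\mathcal R$ in \cite{Zou}. The quantity that $\mathcal R$ approximates is
\begin{equation}\label{F}
F(R)=\frac{c_0^2R}{\gamma-1}\left(1-(1+f(R))^{1-\gamma}\right)=c_0^2k(R-1)+O\big((R-1)^2\big).
\end{equation}

\subsection{Review of earlier work}
The damping of a bubble by sound emission was modelled by Keller and Kolodner \cite{KK} and by Keller and Miksis \cite{KM}, who used the linear wave equation in the liquid. The older Kirkwood--Bethe hypothesis, reviewed in \cite{Den}, assumes as an approximation that $r$ times the kinetic enthalpy is constant along outgoing characteristics. Shapiro and Weinstein \cite{SW} proved radiative decay for the linearized problem without spherical symmetry.

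The nonlinear theorem treated here is due to Zou \cite{Zou}, and this is the closest earlier work. Besides the statement, we take from it the idea of reading the boundary conditions as a damped ordinary differential equation forced along backward characteristics. The transport equations used there contain derivatives of $c$ in their sources. The lost derivative is recovered through second-order energies and an extension of the estimate of Keel, Smith and Sogge \cite{KSS}. The incoming wave is then controlled by a Volterra inequality, after several changes of characteristic coordinates.

Our tools are classical. The study of radial lifespans along characteristics, where the integral $\int dt/r$ produces the exponential time scale, goes back to John \cite{John}. Godin \cite{Godin} determined the lifespan of radial Euler flows outside a rigid sphere. Iteration along characteristics for boundary value problems is developed by Li and Yu \cite{LY}, and an $H^2$ theory with boundary traces by Iguchi and Lannes \cite{IL}. We use no result from these works. The simplification comes from the identity in Lemma \ref{lem:id}. We do not know an earlier use of it, although it is elementary enough to have been noticed before.

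\subsection{Statement of the main result}
\begin{defi}
Let $L^2$ be the space with measure $dx=\xi^2d\xi$, and let $H^j$ consist of the functions $v$ with $\partial_\xi^iv\in L^2$ for $0\le i\le j$. The size of the data is measured by
$$\epsilon^2=\sum_{j=0}^2\left(\|L_0^jq_{in}\|_{L^2}^2+\|\tilde L_0^ju_{in}\|_{L^2}^2\right)+|f(R_{in})|^2,\qquad\tilde\epsilon=\|\xi^2u_{in}\|_{L^2}+\|\xi^2q_{in}\|_{L^2},$$
where $L_0^0=\tilde L_0^0=1$ and
$$L_0^1=c_0^2\partial_\xi,\quad L_0^2=c_0^2\left(\partial_\xi^2+\tfrac2\xi\partial_\xi\right),\quad\tilde L_0^1=\partial_\xi+\tfrac2\xi,\quad\tilde L_0^2=L_0^2-\tfrac{2c_0^2}{\xi^2}.$$
\end{defi}
Unless stated otherwise, the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $Ca$, $We$, $\gamma$, $\gamma_0$. Since $\xi\ge1$, for small $\epsilon$ we have
$$\epsilon\simeq\|u_{in}\|_{H^2}+\|q_{in}\|_{H^2}+|R_{in}-1|.$$

\begin{thm}[Almost global existence and decay]\label{main}
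There are $\epsilon_0,\kappa_0>0$ with the following property. Let $(u_{in},q_{in},R_{in})\in H^2\times H^2\times(0,\overline R)$ satisfy (\ref{cc}) and $0<\epsilon\le\epsilon_0$. Put $T=c_0^{-1}(e^{\kappa_0/\epsilon}-1)$.

(i) The system (\ref{lag}) has a unique solution with these data in the class
\begin{equation}\label{class}
u,q\in L^\infty([0,T];H^2)\cap C([0,T];H^1),\qquad R\in C^1[0,T].
\end{equation}
It satisfies $|R-1|\lesssim\epsilon$ and $|u|+|q|+|c-c_0|\lesssim\epsilon\xi^{-1}$.

(ii) Suppose also that $\tilde\epsilon<\infty$, and put $\delta=\epsilon^{1/2}(\epsilon^{1/2}+\tilde\epsilon^{1/2})$. Then, for $0\le t\le T$,
\begin{equation}\label{decay}
|F(R)-\mathcal R(t)|\lesssim\frac{\epsilon\delta}{1+t},\qquad|R-1|\lesssim\frac{\delta}{1+t},\qquad|u|+|q|\lesssim\frac{\delta}{\xi+t}.
\end{equation}
\end{thm}

\subsection{Comments on the result}
\noindent1. Comparison with \cite{Zou}. Theorem \ref{main} contains \cite[Theorem 1.3]{Zou}. By (i), $c$ lies between $\underline c=c_0-C\epsilon$ and $\overline c=c_0+C\epsilon$, and $T\ge\overline c^{\,-1}(e^{\kappa_0/\epsilon}-1)$. The first bound in (\ref{decay}) is
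$$|F(R)-\mathcal R(t)|\lesssim\frac{\epsilon^{3/2}}{1+\underline ct}\left(\epsilon^{1/2}+\tilde\epsilon^{1/2}\right).$$
In \cite{Zou} this is obtained when $w_B|_{t=0}=0$. For general data the bound there has two more terms, one of them with a factor $\log(1+\overline ct)$. Thus (\ref{decay}) implies both estimates.
\vspace{0.2cm}

\noindent2. Hypotheses. We need neither $f'(1)\ne4$ nor the smallness of $\tilde\epsilon$. Part (i) uses no weighted norm of the data.
\vspace{0.2cm}

\noindent3. Scope. The paper \cite{Zou} also contains a local existence theorem for large data and a corollary for compactly supported data. We neither use nor reprove these.

\subsection{Strategy of the proof}
\noindent1. New unknowns. Let $u\pm\ell$ be the Riemann invariants. The derivative of
$$W_\pm=r(u\pm\ell)+\varphi$$
along the corresponding characteristic is a quadratic form in $(u,\ell)$ with constant coefficients. When $W_\pm$ and their first derivatives are $O(\epsilon)$, this source and its gradient are $O(\epsilon^2r^{-2})$, so they are integrable.
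\vspace{0.2cm}

\noindent2. Existence. With the coefficients frozen, the problem is triangular. The data determine $W_-$, which drives a stable equation at the boundary, which determines $W_+$. The only loss in the Lipschitz bound is a factor $\exp(C\epsilon\int dt/r)$, and this is bounded up to time $T$. Hence we can iterate directly on $[0,T]$.
\vspace{0.2cm}

\noindent3. Decay. Following the same three steps, we show that $M=\sup(1+r-R+t)(|u|+|\ell|)$ satisfies $M\lesssim\delta+\epsilon M$.

\subsection{Organization of the paper}
Section \ref{sec2} derives the system for $W_\pm$, and Section \ref{sec3} treats a scalar linear transport equation. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Derivation of the transport system}\label{sec2}
\subsection{Corrected Riemann invariants}
In this subsection the independent variables are $(r,t)$. With $\alpha=\frac{\gamma-1}2$, put
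$$\ell=\frac{c_0}{\alpha}(\rho^\alpha-1),\qquad s=c_0+\alpha\ell=\frac c\rho,\qquad h(\ell)=c_0\ell+\frac\alpha2\ell^2=\frac{c_0^2}{\gamma-1}(\rho^{\gamma-1}-1).$$
Thus $s$ is the Eulerian sound speed, $h$ is the enthalpy, and $h'=s$. Define
$$\mathcal B=\partial_t\varphi+\tfrac12u^2+h,\qquad\mathcal C=\partial_t\ell+u\partial_r\ell+s\partial_ru+\frac{2su}r.$$
The momentum equation is $\partial_r\mathcal B=0$ and the continuity equation is $\mathcal C=0$. The characteristic derivatives are $D_\pm=\partial_t+(u\pm s)\partial_r$. In the variables $(x,t)$ they equal $\partial_t\pm cr^2\partial_x$, so $w_B=D_+\psi$.

\begin{lem}[Basic identity]\label{lem:id}
Let $\varphi$, $u=\partial_r\varphi$ and $\ell$ be any $C^1$ functions, and set
$$W_\pm=r(u\pm\ell)+\varphi,\qquad Q_\pm=\tfrac32u^2\pm u\ell+\tfrac\alpha2\ell^2.$$
Then
\begin{equation}\label{id}
D_\pm W_\pm=Q_\pm+\partial_r(r\mathcal B)\pm r\mathcal C.
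\end{equation}
\end{lem}
\begin{proof}
From the definitions,
$$D_\pm r=u\pm s,\qquad D_\pm(u\pm\ell)=\partial_r\mathcal B\pm\mathcal C\mp\frac{2su}r,\qquad D_\pm\varphi=\mathcal B+\tfrac12u^2-h\pm su.$$
Therefore
$$D_\pm W_\pm-\partial_r(r\mathcal B)\mp r\mathcal C=(u\pm s)(u\pm\ell)\mp2su+\tfrac12u^2-h\pm su.$$
The terms in $su$ cancel, and $s\ell-h=\frac\alpha2\ell^2$.
\end{proof}

\subsection{The system on a fixed domain}
From now on we use the variables $y=r-R(t)$ and $t$, which range over $\Omega=[0,\infty)\times[0,T]$. We write $\nabla=(\partial_y,\partial_t)$, and $L^2_y$, $H^j_y$ for the unweighted spaces on $(0,\infty)$. The unknown is
$$U=(W,Z),\qquad W=(W_+,W_-),\qquad Z=(R-1,\phi),\qquad\phi(t)=\varphi|_{y=0}.$$
Since $\partial_y(r\varphi)=\overline W:=\frac12(W_++W_-)$, the other quantities are recovered from
\begin{equation}\label{rec}
r=R+y,\qquad\varphi=\frac1r\left(R\phi+\int_0^y\overline W\,dy'\right),\qquad u=\frac{\overline W-\varphi}r,\qquad\ell=\frac{W_+-W_-}{2r}.
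\end{equation}
For an arbitrary $U$ we take (\ref{rec}) as a definition. It implies $u=\partial_y\varphi$, $\varphi|_{y=0}=\phi$ and $W_\pm=r(u\pm\ell)+\varphi$.

The pressure balance says that $\ell|_{y=0}=\ell_b(R):=\frac{c_0}\alpha((1+f(R))^{-\alpha}-1)$. Put
$$G(R)=R\,\ell_b(R),\qquad w=W_-|_{y=0},\qquad u_b=\frac{w+G(R)-\phi}R,\qquad\lambda_\pm=u-u|_{y=0}\pm s.$$
The system that we shall solve is
\begin{align}
&\partial_tW_\pm+\lambda_\pm\partial_yW_\pm=Q_\pm,\label{S1}\\
&W_+|_{y=0}=w+2G(R),\label{S2}\\
&\dot R=u_b,\qquad\dot\phi=\tfrac12u_b^2-h(\ell_b(R)).\label{S3}
\end{align}
Because $G(1)=\ell_b(1)=0$ and $G'(1)=\ell_b'(1)=-c_0k$, equation (\ref{S3}) has the form
\begin{equation}\label{ode}
\dot Z=AZ+w\,\mathbf e+N(Z,w),\qquad A=\begin{pmatrix}-c_0k&-1\\c_0^2k&0\end{pmatrix},\qquad\mathbf e=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
Here $N$ is smooth near the origin, and
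\begin{equation}\label{N}
N=\begin{pmatrix}(1-R)u_b+G(R)+c_0k(R-1)\\ \frac12u_b^2-h(\ell_b(R))-c_0^2k(R-1)\end{pmatrix}=O\big(u_b^2+(R-1)^2\big).
\end{equation}
The matrix $A$ has negative trace and positive determinant. Hence, for some $\nu>0$,
\begin{equation}\label{stable}
|e^{tA}|\lesssim e^{-\nu t},\qquad t\ge0.
\end{equation}

\begin{lem}[Control of the coefficients]\label{lem:coef}
There is $\eta_0>0$ such that the following holds on the set $\|U\|_{L^\infty}\le\eta_0$. We have $c_0/2\le\pm\lambda_\pm\le2c_0$ and
\begin{equation}\label{pt}
|\varphi(y,t)|+(1+y)(|u|+|\ell|)(y,t)\lesssim|Z(t)|+\sup_{y'\le y}|W(y',t)|.
\end{equation}
At each time, $\lambda_\pm$, $Q_\pm$, $G$ and $N$ are uniformly Lipschitz functions of $U(t)$ in the supremum norm. If $\|U\|_{W^{1,\infty}(\Omega)}\le\eta\le\eta_0$, then also
\begin{gather}
|\partial_t\lambda_\pm|\lesssim\eta,\qquad|\partial_y\lambda_\pm|\lesssim\frac\eta{1+y},\qquad|Q_\pm|+|\nabla Q_\pm|\lesssim\frac{\eta^2}{(1+y)^2},\label{c1}\\
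\|\partial_y^2\lambda_\pm(t)\|_{L^2_y}+\|\partial_y^2Q_\pm(t)\|_{L^2_y}\lesssim1+\|W(t)\|_{H^2_y}.\label{c2}
\end{gather}
\end{lem}
\begin{proof}
By (\ref{rec}), $\varphi$ is a weighted average of $\phi$ and the values of $\overline W$ on $[0,y]$, and $r\simeq1+y$. This gives (\ref{pt}), the bounds on $\lambda_\pm$, and the Lipschitz dependence.

If $\|U\|_{W^{1,\infty}}\le\eta$, differentiating $r\varphi$ in $t$ gives $|\partial_t\varphi|\lesssim\eta$. Moreover,
$$r\partial_tu=\partial_t\overline W-\partial_t\varphi-\dot Ru,\qquad r\partial_yu=\partial_y\overline W-2u,\qquad r\partial_y^2u=\partial_y^2\overline W-3\partial_yu,$$
and $r\ell=\frac12(W_+-W_-)$ is differentiated in the same way. Hence
$$|\nabla u|+|\nabla\ell|\lesssim\frac{\eta}{1+y},\qquad|\partial_y^2u|+|\partial_y^2\ell|\lesssim|\partial_y^2W|+\frac1{(1+y)^2}.$$
These bounds and (\ref{pt}) imply (\ref{c1}) and (\ref{c2}).
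\end{proof}

\subsection{Equivalence with the original problem}
We first compare norms at a fixed time. Suppose that $R$ and $1+q$ lie between positive constants and that $\partial_\xi q$ is bounded. In this paragraph the implicit constants depend on these bounds. By the formula for $r$ in (\ref{lag}), we have $r\simeq\xi\simeq1+y$ and $\partial_\xi r=(1+q)\xi^2r^{-2}\simeq1$, and $\partial_\xi^2r$ is bounded. Thus $\|v\|_{H^2}\simeq\|rv\|_{H^2_y}$ for every $v$. Also $q\mapsto\ell$ is a smooth diffeomorphism fixing $0$, so $\|q\|_{H^2}\simeq\|r\ell\|_{H^2_y}$. Hardy's inequalities give
$$\|\varphi\|_{L^2_y}\lesssim\|ru\|_{L^2_y}\ \text{ if }\varphi=-\int_r^\infty u,\qquad\|\varphi\|_{L^2_y}\lesssim|\phi|+\|W\|_{L^2_y}\ \text{ if $\varphi$ is given by (\ref{rec})}.$$
In both cases $\partial_y\varphi=u$ and $ru=\overline W-\varphi$. Estimating one derivative at a time, we obtain
\begin{equation}\label{norms}
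\|u\|_{H^2}+\|q\|_{H^2}\simeq\|W\|_{H^2_y}+|\phi|.
\end{equation}
When either side is finite, $\varphi\in H^2_y$. So $\varphi$ vanishes at infinity and its two descriptions agree.

Call $U$ \emph{regular} if it is $C^1$, belongs to $W^{1,\infty}(\Omega)$, and has $W\in L^\infty([0,T];H^2_y)$.

\begin{lem}[Equivalence]\label{lem:eq}
Every solution of (\ref{lag}) in the class (\ref{class}) defines a regular solution of (\ref{S1})--(\ref{S3}). Conversely, a regular solution with $\|U\|_{L^\infty}\le\eta_0$ defines a solution of (\ref{lag}) in the class (\ref{class}).
\end{lem}
\begin{proof}
Take a solution in the class (\ref{class}). The inequality $\|\xi v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$ shows that $u$, $q$ and their $\xi$-derivatives are continuous and bounded by a multiple of $\xi^{-1}$. By (\ref{lag}), so are their time derivatives. Continuity in $H^1$ keeps $1+q$ away from zero. Thus we have a $C^1$ solution of (\ref{euler}), and $\mathcal C=0$. Integrating the momentum equation from $r$ to infinity gives $\mathcal B=0$. With (\ref{norms}), it follows that $U$ is regular.

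Since $\dot R=u|_{y=0}$, we have $D_\pm=\partial_t+\lambda_\pm\partial_y$, and (\ref{id}) gives (\ref{S1}). The pressure balance is (\ref{S2}), which implies $u|_{y=0}=u_b$. Finally,
\begin{equation}\label{Bb}
\mathcal B|_{y=0}=\dot\phi-\tfrac12u_b^2+h(\ell_b(R)),
\end{equation}
so (\ref{S3}) holds.

Conversely, let $U$ be a small regular solution. By (\ref{rec}), (\ref{S2}) and (\ref{S3}), we have $\ell=\ell_b(R)$ and $u=u_b=\dot R$ at $y=0$. So again $D_\pm=\partial_t+\lambda_\pm\partial_y$, and the two identities (\ref{id}) give $\mathcal C=0$ and $\partial_r(r\mathcal B)=0$. By (\ref{Bb}), $\mathcal B$ vanishes on the boundary, and hence everywhere. Thus (\ref{euler}) and (\ref{lag}) hold. By (\ref{norms}), $u,q\in L^\infty H^2$. The equations give $\partial_tu,\partial_tq\in L^\infty L^2$, and interpolation gives continuity in $H^1$.
\end{proof}

Let $U_{in}=(W_{in},Z_{in})$ correspond to the data of Theorem \ref{main}. For small $\epsilon$ the constants in (\ref{norms}) are uniform, so
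\begin{equation}\label{data}
\|W_{in}\|_{H^2_y}+|Z_{in}|\lesssim\epsilon.
\end{equation}
The conditions (\ref{cc}) imply that, at $y=t=0$,
\begin{equation}\label{corner}
W_+=W_-+2G(R),\qquad Q_+-\lambda_+\partial_yW_+=Q_--\lambda_-\partial_yW_-+2G'(R)u_b.
\end{equation}
The first relation is immediate and gives $u=u_b$ at the corner. For the second, note that there $\lambda_\pm=\pm s$ and $G'(R)=\ell-Rs\rho f'(R)$. The relation therefore reads
$$u\ell-s(R\partial_yu+2u)=\big(\ell-Rs\rho f'(R)\big)u.$$
This is $\partial_yu+2u/R=\rho f'(R)u$, which is the second condition in (\ref{cc}).

\section{Linear estimate along characteristics}\label{sec3}
Let $\lambda$ and $Q$ be Lipschitz functions on $\Omega$ with $c_0/2\le|\lambda|\le2c_0$, and consider
\begin{equation}\label{lin}
\partial_tv+\lambda\partial_yv=Q,\qquad v|_{t=0}=v_0,\qquad v|_{y=0}=v_b\ \text{ if }\lambda>0.
\end{equation}
If $\lambda<0$, no boundary value is prescribed, and all terms involving $v_b$ below are omitted. Traced backward, each characteristic $dy/dt=\lambda$ meets the set where $v$ is prescribed. We define $v$ as the prescribed value there plus the integral of $Q$ along the characteristic.

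\begin{lem}\label{lem:lin}
Suppose that $0<\eta\le1$, that $\eta\log(1+2c_0T)\le1$, that $\lambda_{yy},Q_{yy}\in L^2(\Omega)$, and that
\begin{equation}\label{hyp}
|\lambda_t|\le\eta,\qquad|\lambda_y|\le\frac\eta{1+y},\qquad|Q|+|\nabla Q|\le\frac{\eta^2}{(1+y)^2}.
\end{equation}
Let $v_0\in H^2_y$. If $\lambda>0$, let $v_b\in H^2(0,T)$ satisfy
\begin{equation}\label{lcorner}
v_b(0)=v_0(0),\qquad v_b'(0)=Q(0,0)-\lambda(0,0)v_0'(0).
\end{equation}
Then $v$ is a $C^1$ solution of (\ref{lin}), and
\begin{equation}\label{lip}
\|v\|_{W^{1,\infty}(\Omega)}\lesssim\|v_0\|_{H^2_y}+\|v_b\|_{W^{1,\infty}}+\eta^2.
\end{equation}
Moreover, for $0\le t\le T$,
\begin{equation}\label{h2}
\|v(t)\|_{H^2_y}^2+\|v(0,\cdot)\|_{H^2(0,t)}^2\le C_T\left(1+\|v_b\|_{H^2(0,t)}^2+\int_0^t\big(\|\lambda_{yy}\|_{L^2_y}^2+\|Q_{yy}\|_{L^2_y}^2\big)d\tau\right),
\end{equation}
where $C_T$ depends on $T$ and on an upper bound for the right-hand side of (\ref{lip}).
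\end{lem}
\begin{proof}
\textbf{Step 1.} Assume first that the coefficients and data are smooth. Then $v$ is smooth if $\lambda<0$. If $\lambda>0$, it is smooth on each side of the characteristic through the corner. With $D=\partial_t+\lambda\partial_y$, we have
\begin{equation}\label{Dv}
Dv=Q,\qquad Dv_y=Q_y-\lambda_yv_y,\qquad Dv_{yy}=Q_{yy}-\lambda_{yy}v_y-2\lambda_yv_{yy}.
\end{equation}
A characteristic enters $\Omega$ with $v_y=v_0'$ or with $v_y=(Q-v_b')/\lambda$. By (\ref{lcorner}) and (\ref{Dv}), $v$ and $v_y$ are continuous across the corner characteristic.

Along any characteristic, $y$ is monotone, moves with speed at least $c_0/2$, and covers a distance at most $2c_0T$. Hence
$$\int(|Q|+|Q_y|)\,dt\le\frac{2\eta^2}{c_0},\qquad\int|\lambda_y|\,dt\le\frac{2\eta}{c_0}\log(1+2c_0T)\le\frac2{c_0}.$$
Integrating the first two equations of (\ref{Dv}), and using $v_t=Q-\lambda v_y$, we obtain (\ref{lip}).

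\textbf{Step 2.} In this step the constants may depend on the right-hand side of (\ref{lip}). By (\ref{Dv}) and the bound on $v_y$, the density $\mathcal E=v^2+v_{yy}^2$ satisfies
$$\partial_t\mathcal E+\partial_y(\lambda\mathcal E)\le C\left(\mathcal E+Q^2+Q_{yy}^2+\lambda_{yy}^2\right).$$
Integrate over $\{0\le\tau\le t,\ 0\le y\le L-2c_0\tau\}$, with $L$ large. The flux through the slanted side has the favourable sign. The jump of $\mathcal E$ contributes nothing, since it lies along a characteristic. On $y=0$, the equation and (\ref{Dv}) give
$$v_{tt}-\lambda^2v_{yy}=Q_t-\lambda Q_y+(\lambda\lambda_y-\lambda_t)v_y=O(1).$$
If $\lambda>0$, the incoming flux $\lambda\mathcal E|_{y=0}$ is thus at most $C(1+|v_b''|^2)$. If $\lambda<0$, the flux is outgoing, and $v_{tt}^2\le C(1+|\lambda|\mathcal E)$ on $y=0$. We apply Gronwall's inequality and let $L\to\infty$. Since $\|v\|_{H^2_y}^2\lesssim\int\mathcal E\,dy$, this gives (\ref{h2}).

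\textbf{Step 3.} In general, extend $\lambda$ and $Q$ evenly across $t=0$ and $t=T$, and mollify them with a kernel that samples only larger values of $y$. This preserves (\ref{hyp}) and the bounds on $|\lambda|$. The approximations converge uniformly, and their second $y$-derivatives converge in $L^2(\Omega)$. Approximate $v_0$ and $v_b$ in $H^2$ by smooth functions. As $H^2\subset C^1$, we can restore (\ref{lcorner}) by adding to the approximations of $v_b$ affine functions that tend to zero.

The characteristics and their entry points converge, so the approximate solutions converge pointwise to $v$. The estimates (\ref{lip}) and (\ref{h2}) pass to the limit by weak lower semicontinuity. By (\ref{h2}), $v_y$ is uniformly $\frac12$-H\"older in $y$. It is therefore the uniform limit of the continuous difference quotients of $v$, and so is continuous. Then $v_t=Q-\lambda v_y$ is continuous too.
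\end{proof}

\section{Proof of almost global existence}\label{sec4}
Let $\mathcal X$ be the set of Lipschitz functions $U=(W,Z)$, with $Z$ depending only on $t$, such that
$$U|_{t=0}=U_{in},\qquad\|U\|_{W^{1,\infty}(\Omega)}\le K\epsilon,\qquad\|W(t)\|_{H^2_y}^2\le\beta e^{\beta t}\quad(0\le t\le T).$$
We shall choose $K\ge1$ first, then $\kappa_0$ and $\epsilon_0$, and finally $\beta$. For large $K$ and $\beta$, the set $\mathcal X$ contains the time-independent function $U_{in}$, by (\ref{data}). It is complete in the supremum norm.

For $U\in\mathcal X$, form $\lambda_\pm$, $Q_\pm$ and $w$ from $U$. Define $U^*$, with initial value $U_{in}$, by solving in turn
\begin{align}
&\partial_tW_-^*+\lambda_-\partial_yW_-^*=Q_-,\label{I1}\\
&\dot Z^*=AZ^*+w^*\mathbf e+N(Z,w),\qquad w^*=W_-^*|_{y=0},\label{I2}\\
&\partial_tW_+^*+\lambda_+\partial_yW_+^*=Q_+,\qquad W_+^*|_{y=0}=w^*+2G(R^*).\label{I3}
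\end{align}

\textbf{Step 1. The map preserves $\mathcal X$.} By Lemma \ref{lem:coef}, if $K\epsilon\le\eta_0$, then (\ref{hyp}) holds with $\eta=C_0K\epsilon$, where $C_0\ge1$ is a fixed constant. We take
$$\kappa_0=\frac1{2C_0K},\qquad K\epsilon_0\le\min\left\{\frac{\eta_0}2,\frac1{2C_0},\frac1K\right\}.$$
Then $\eta^2\lesssim(K\epsilon)^2\le\epsilon$, and
$$\eta\log(1+2c_0T)\le C_0K\epsilon\left(\log2+\frac{\kappa_0}\epsilon\right)\le1.$$
This is the only restriction on $T$. The implicit constants below do not depend on $K$, $\beta$ or $T$.

Lemma \ref{lem:lin} and (\ref{data}) give $\|W_-^*\|_{W^{1,\infty}}\lesssim\epsilon$ and $w^*\in H^2(0,T)$. Since $N$ vanishes to second order, $\|N(Z,w)\|_{W^{1,\infty}}\lesssim(K\epsilon)^2\le\epsilon$. Duhamel's formula and (\ref{stable}) give $|Z^*|\lesssim\epsilon$, and then (\ref{I2}) gives $\|Z^*\|_{W^{2,\infty}}\lesssim\epsilon$. For small $\epsilon_0$, the boundary value $v_b=w^*+2G(R^*)$ therefore satisfies
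$$\|v_b\|_{W^{1,\infty}}\lesssim\epsilon,\qquad\|v_b\|_{H^2(0,t)}\le\|w^*\|_{H^2(0,t)}+C_T.$$
At $t=0$ all coefficients are those of $U_{in}$, so (\ref{lcorner}) is exactly (\ref{corner}). Applying Lemma \ref{lem:lin} to (\ref{I3}), we conclude that
$$\|U^*\|_{W^{1,\infty}(\Omega)}\le C_1\epsilon,$$
with $C_1$ independent of $K$. We fix $K\ge C_1$.

Next apply (\ref{h2}) to $W_-^*$ and then to $W_+^*$, and use (\ref{c2}). With $C_T$ independent of $\beta$, this gives
$$\|W^*(t)\|_{H^2_y}^2\le C_T\left(1+\int_0^t\|W(\tau)\|_{H^2_y}^2d\tau\right)\le C_Te^{\beta t}.$$
We fix $\beta\ge C_T$. Then $U^*\in\mathcal X$, and $U^*$ is regular.

\textbf{Step 2. Contraction.} For $U_1,U_2\in\mathcal X$, put $d(t)=\sup_{\tau\le t}\|U_1(\tau)-U_2(\tau)\|_{L^\infty}$, and define $d^*$ in the same way from $U_1^*,U_2^*$. For either sign,
$$(\partial_t+\lambda_1\partial_y)(W_1^*-W_2^*)=Q_1-Q_2-(\lambda_1-\lambda_2)\partial_yW_2^*=O(d(t)),$$
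by Lemma \ref{lem:coef}. Integration along characteristics bounds the difference of the $W_-^*$ by $C\int_0^td$. By (\ref{I2}) and (\ref{stable}), the difference of the $Z^*$ has the same bound. So does the difference of the boundary values in (\ref{I3}), and hence that of the $W_+^*$. Thus
\begin{equation}\label{contr}
d^*(t)\le C_2\int_0^td(\tau)\,d\tau.
\end{equation}
The map is therefore a contraction for the equivalent metric $\sup_te^{-2C_2t}d(t)$.

Its fixed point $U$ is a regular solution of (\ref{S1})--(\ref{S3}). By Lemma \ref{lem:eq}, it defines a solution of (\ref{lag}) in the class (\ref{class}). By (\ref{pt}),
\begin{equation}\label{small}
|Z|+|\varphi|\lesssim\epsilon,\qquad|u|+|\ell|\lesssim\frac\epsilon{1+y}.
\end{equation}
Since $|q|\simeq|\ell|\simeq|c-c_0|$ and $1+y\simeq\xi$, these are the bounds in Theorem \ref{main}(i).

\textbf{Step 3. Uniqueness.} By Lemma \ref{lem:eq}, any other solution in the class (\ref{class}) gives a regular solution $\hat U$ with the same data. In particular, $\|\hat U(t)\|_{L^\infty}$ is continuous in $t$. Let $[0,t_1]\subset[0,T]$ be the largest interval on which it is at most $\eta_0$. The proof of (\ref{contr}) used only the regularity of the functions, their smallness in $L^\infty$, and a bound on $\partial_yW_2^*$. It therefore applies on $[0,t_1]$ with $U_1=U_1^*=\hat U$ and $U_2=U_2^*=U$. By Gronwall's inequality, $\hat U=U$ there. Then $\|\hat U(t_1)\|_{L^\infty}\le\eta_0/2$, which forces $t_1=T$. This proves Theorem \ref{main}(i).\hfill$\square$

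\section{Proof of radiative decay}\label{sec5}
Assume now that $\tilde\epsilon<\infty$, and note that $\epsilon\le\delta$. For $v=u_{in}$ or $v=q_{in}$,
$$\xi^4v(\xi)^2\le2\int_\xi^\infty\zeta^4|v\,\partial_\zeta v|\,d\zeta\le2\|\xi^2v\|_{L^2}\|\partial_\xi v\|_{L^2}\lesssim\epsilon\tilde\epsilon.$$
Hence $|u|+|\ell|\lesssim\delta r^{-2}$ and $|\varphi|\lesssim\delta r^{-1}$ at $t=0$, so that
\begin{equation}\label{wdata}
|W_{in}(y)|\lesssim\frac\delta{1+y}.
\end{equation}

\subsection{Pointwise decay}
\begin{prop}\label{prop:M}
If $\epsilon_0$ is small enough, then
$$M:=\sup_\Omega\,(1+y+t)(|u|+|\ell|)\lesssim\delta.$$
\end{prop}
\begin{proof}
By (\ref{small}), $M$ is finite. If $1+y+t\ge m$ on an arc $\Gamma$ of a characteristic of either family, then
\begin{equation}\label{arc}
\int_\Gamma|Q_\pm|\,dt\lesssim\int_0^\infty\min\left\{\frac\epsilon y,\frac Mm\right\}^2dy=\frac{2\epsilon M}m.
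\end{equation}
Write $M'=\delta+\epsilon M$.

\emph{The incoming wave.} At a time $\tau\le t$, the characteristic of $\lambda_-$ through $(y,t)$ is at distance at least $c_0(t-\tau)/2$ from the boundary. So (\ref{arc}) applies with $m\simeq1+t$, and the characteristic starts from a point $y_0\ge c_0t/2$. With (\ref{wdata}), we obtain
\begin{equation}\label{Wm}
|W_-(y,t)-W_-(y_0,0)|\lesssim\frac{\epsilon M}{1+t},\qquad|W_-(y,t)|\lesssim\frac{M'}{1+t}.
\end{equation}

\emph{The boundary.} Since $|R-1|\simeq|\ell_b(R)|$, (\ref{N}) and (\ref{small}) give
\begin{equation}\label{Nd}
|N|\lesssim(u^2+\ell^2)|_{y=0}\lesssim\frac{\epsilon M}{1+t}.
\end{equation}
By (\ref{ode}) and (\ref{stable}),
$$|Z(t)|\lesssim\epsilon e^{-\nu t}+\int_0^te^{-\nu(t-\tau)}\frac{M'}{1+\tau}\,d\tau\lesssim\frac{M'}{1+t}.$$

\emph{The outgoing wave.} If $y\le c_0t/4$, the characteristic of $\lambda_+$ through $(y,t)$ leaves the boundary at a time at least $t/2$. Then (\ref{S2}), (\ref{arc}) and the bounds just proved give $|W_+(y,t)|\lesssim M'/(1+t)$.

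By (\ref{pt}), it follows that in the region $y\le c_0t/4$,
$$|u|+|\ell|\lesssim\frac{M'}{(1+y)(1+t)}\le\frac{M'}{1+y+t}.$$
Outside this region $1+y+t\lesssim1+y$, so (\ref{small}) gives $(1+y+t)(|u|+|\ell|)\lesssim\epsilon$. Thus $M\lesssim\delta+\epsilon M$, and the last term can be absorbed.
\end{proof}
Since $|q|\simeq|\ell|$ and $|R-1|\simeq|\ell(0,t)|$, the proposition gives the last two bounds in (\ref{decay}).

\subsection{Comparison of the radius with the oscillator}
Using $\mathcal B=0$, we compute $w_B=D_+(r\varphi)=(u+s)\varphi+r(\frac12u^2-h+su)$. Therefore, by (\ref{small}),
$$w_B-c_0W_-=(u+\alpha\ell)\varphi+r\left(\tfrac12u^2+\alpha u\ell-\tfrac\alpha2\ell^2\right)=O\left(\frac{\epsilon^2}{1+y}\right).$$
The backward characteristics of (\ref{lag}) are those of $\lambda_-$. So for $y=0$, the point $y_0$ in (\ref{Wm}) is the point $\xi=\xi_0(t)$. Put $w^0(t)=c_0^{-1}w_B(\xi_0(t),0)$. From (\ref{Wm}), $y_0\ge c_0t/2$ and $M\lesssim\delta$, we obtain
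\begin{equation}\label{ww}
|w(t)-w^0(t)|\lesssim\frac{\epsilon\delta}{1+t}.
\end{equation}

Now set $Z^0=\big(\dot\chi/(c_0^2k),\,\chi\big)$. Equation (\ref{chi}) is exactly
$$\dot Z^0=AZ^0+w^0\mathbf e.$$
On the bubble $\psi=R\phi$. Hence, by (\ref{ode}) and (\ref{small}),
$$\chi(0)=\phi(0)+O(\epsilon^2),\qquad\dot\chi(0)=(\dot R\phi+R\dot\phi)(0)=c_0^2k(R_{in}-1)+O(\epsilon^2).$$
That is, $|Z(0)-Z^0(0)|\lesssim\epsilon^2$. Subtract the equation for $Z^0$ from (\ref{ode}), and use (\ref{stable}), (\ref{Nd}) and (\ref{ww}):
$$|Z(t)-Z^0(t)|\lesssim\epsilon^2e^{-\nu t}+\int_0^te^{-\nu(t-\tau)}\frac{\epsilon\delta}{1+\tau}\,d\tau\lesssim\frac{\epsilon\delta}{1+t}.$$
The first component of $c_0^2k(Z-Z^0)$ is $c_0^2k(R-1)-\mathcal R$. By (\ref{F}), we conclude that
$$|F(R)-\mathcal R(t)|\lesssim|Z-Z^0|+(R-1)^2\lesssim\frac{\epsilon\delta}{1+t}.$$
This completes the proof of Theorem \ref{main}.\hfill$\square$

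\end{document}
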